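# The sharp Carleson constant for dyadic $A_2$ weights in the concave range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slavin found the best constants for a family of Carleson sequences generated by dyadic $A_2$ weights. He left open a concave case, which contains the exponents $1<\alpha<3/2$. We find the sharp constant and the exact Bellman function for these exponents, and for a large class of other concave data. The constant is a lacunary series, and the Bellman function has a dense set of corners. For arbitrary concave data we give an exact variational formula and the best linear upper bound. We also remove the monotonicity hypotheses from Slavin's convex case and from his lower bounds.

## 1. Introduction

Let $\mathcal D$ be a dyadic lattice on $\mathbb R$. Write $\mathcal D(I)$ for the intervals obtained from $I$ by repeated bisection, including $I$, and $J^\pm$ for the halves of $J$. For a weight $w$, let $\langle w\rangle_J$ be its average over $J$, let $\Delta_Jw=\langle w\rangle_{J^-}-\langle w\rangle_{J^+}$, and put
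$$
s_J=\sqrt{\langle w\rangle_J\langle w^{-1}\rangle_J},\qquad
R_J=\frac{(\Delta_Jw)^2}{\langle w\rangle_J^2}+\frac{(\Delta_Jw^{-1})^2}{\langle w^{-1}\rangle_J^2},\qquad
[w]_{A_2^d}=\sup_{J\in\mathcal D}s_J^2 .
$$
For a function $\Phi\ge0$, define
$$
c_J=|J|\,\Phi(s_J^2)R_J,\qquad \|c\|_{\mathcal C}=\sup_{I\in\mathcal D}\frac1{|I|}\sum_{J\in\mathcal D(I)}c_J .
$$
Let $K_\Phi(Q)$ and $k_\Phi(Q)$ be the supremum and infimum of $\|c\|_{\mathcal C}$ over all $w$ with $[w]_{A_2^d}=Q$. For $\Phi(t)=t^\alpha$ we write $K_\alpha$.

Throughout, $Q>1$, the function $\Phi$ is continuous on $[1,Q]$, and
$$
L=\sqrt Q,\qquad \ell=L-1,\qquad h(s)=\Phi(s^2)/s^2 .
$$
The *Bellman function* $\mathbf B(s)$, $1\le s\le L$, is the supremum of $|I|^{-1}\sum_{J\in\mathcal D(I)}c_J$ over weights on $I$ with $s_I=s$ and $s_J\le L$ for all $J\in\mathcal D(I)$. It does not depend on $I$.

### Previous results

After estimates for powers by Wittwer, Beznosova [3], Nazarov–Volberg and Moraes–Pereyra (see the introduction of [5]), Slavin [5, Theorems 2.1 and 2.2] proved the following.

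1. If $\Phi$ is increasing and $h$ is convex, then $K_\Phi(Q)$ equals
$$A(h):=16L\ell\,h(L)+16\int_1^L(s-1)h(s)\,ds .$$
2. If $\Phi$ is increasing and $h$ is concave, then
$$K_\Phi(Q)\le 8\ell(3L-1)\,h\Big(\frac{8L^2-L-1}{3(3L-1)}\Big).\tag{1.1}$$
3. If $\Phi$ is decreasing, then $K_\Phi(Q)=8\int_1^Q\Phi(t)\,dt/t$.
4. If $h$ is increasing, then $k_\Phi(Q)=8\int_1^Q\Phi(t)\,dt/t$. If $h$ is decreasing, then $k_\Phi(Q)=8\Phi(Q)(1-1/Q)$.

These results determine $K_\alpha$ except when $1<\alpha<3/2$. Finding $K_\Phi$ and $\mathbf B$ in case 2 is left open in [5, §§2.2 and 6]. I know of no later progress on it.

In [5], $h$ is defined on $[1,\infty)$, where a nonnegative concave function is automatically nondecreasing. The value $h(1)$ is irrelevant, since $s_J=1$ forces $R_J=0$. So case 2 corresponds exactly to the class
$$
\mathcal H=\{h\in C[1,L]:\ h\text{ is nonnegative, nondecreasing and concave}\}.
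$$

### New results

For $c\in[1,L]$, consider the condition

> $(C_c)$: all third-order divided differences of $(s-c)h(s)$ on $[1,L]$ are nonpositive.

For $h\in C^3(1,L)$ this says $(s-c)h'''+3h''\le0$.

Condition $(C_L)$ holds for every $h\in\mathcal H$ with convex derivative, by the Leibniz rule
$$((s-L)h)[s_0,\dots,s_3]=(s_0-L)\,h[s_0,\dots,s_3]+h[s_1,s_2,s_3].$$
For $h(s)=s^p$ with $p=2\alpha-2\in(0,1)$, all the conditions $(C_c)$ hold, because
$$(s-c)h'''+3h''=p(p-1)s^{p-3}\big((p+1)s+(2-p)c\big)<0 .$$

**Theorem 1 (the sharp constant).** *If $h\in\mathcal H$ satisfies $(C_L)$, then*
$$
K_\Phi(Q)=S(h):=16L\ell\,h(L)+8\ell^2\sum_{n=1}^\infty2^{-n}h(L-2^{-n}\ell).
$$
*In particular, for $1<\alpha<3/2$,*
$$
\boxed{K_\alpha(Q)=16\big(Q^\alpha-Q^{\alpha-1/2}\big)+8(\sqrt Q-1)^2\sum_{n=1}^\infty2^{-n}\Big(\sqrt Q-\frac{\sqrt Q-1}{2^n}\Big)^{2\alpha-2}.}
$$

Thus $K_\alpha$ is now known for every real $\alpha$.

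Let $T_{a,b}(y)=\max\{0,\min(y-a,b-y)\}$ be the tent function over $[a,b]$.

**Theorem 2 (the Bellman function).** *Let $h\in\mathcal H$ satisfy $(C_1)$ and $(C_L)$, as it does for $1<\alpha<3/2$. Then*
$$
\mathbf B(s)=\frac{s-1}{\ell}\,S(h)+4\sum_{[a,b]\in\mathcal D([1,L])}(b-a)\,h\Big(\frac{a+b}2\Big)\,T_{a,b}(s).
$$
*If $h$ is strictly concave, then $\mathbf B$ fails to be differentiable at $s\in(1,L)$ exactly when $(s-1)/\ell$ is a dyadic rational.*

The next theorem covers all of $\mathcal H$. Put $H(x)=h(L-\ell x)$ for $0\le x\le1$, and let $\nu=-H''$, a positive measure on $(0,1)$. Let $M$ be the infimum of $\int(1-y)\,d\mu(y)$ over positive measures $\mu$ on $(0,1)$ such that
$$
\int T_{a,b}\,d\mu\ \ge\ \frac13\int T_{a,b}^3\,d\nu\qquad(0\le a<b\le1).\tag{1.2}
$$
For $N\ge2$, define $M_N$ in the same way, but with $\mu$ supported in $N^{-1}\mathbb Z$ and with (1.2) imposed only when $a,b,\frac{a+b}2\in N^{-1}\mathbb Z$. This is a finite linear program.

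**Theorem 3 (all concave $h$).** *Let $h\in\mathcal H$.*

*(a) $K_\Phi(Q)=A(h)+8\ell^2M$, and $0\le M-M_N\le 2h(L)/N$.*

*(b) $S(h)\le K_\Phi(Q)\le U(h)\le\frac{145}{144}S(h)$, where*
$$
U(h)=16L\ell\,h(L)+\frac{32\ell}3\int_{(L+1)/2}^Lh(s)\,ds+\frac{8\ell^2}3\,h\Big(\frac{L+1}2\Big).
$$

*(c) $K_\Phi(Q)=U(h)$ for $h(s)=\min(s,\sigma)-1$, $1<\sigma\le L$. Every continuous linear functional on $C[1,L]$ that majorizes $K_\Phi(Q)$ on $\mathcal H$ also majorizes $U$ on $\mathcal H$.*

*(d) Theorem 1 is false if $(C_L)$ is omitted.*

The functional $U$ is a positive measure of mass $8\ell(3L-1)$ with barycenter $\frac{8L^2-L-1}{3(3L-1)}$. By Jensen's inequality, part (b) improves (1.1), strictly unless $h$ is affine on $[\frac{L+1}2,L]$.

The last two theorems remove the monotonicity assumptions from results 1 and 4.

**Theorem 4.** *If $h$ is convex on $[1,L]$, then*
$$
\mathbf B(s)=16\int_1^s\max_{t\le\tau\le L}\Big(\tau h(\tau)+\int_t^\tau h\Big)\,dt,\qquad K_\Phi(Q)=\mathbf B(L).
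$$

**Theorem 5.** *For every continuous $\Phi\ge0$,*
$$
k_\Phi(Q)=8\int_1^Q\ \min_{y\le t\le Q}\frac{\Phi(t)}t\ dy .
$$

For concave $h$ that fail $(C_L)$, our exact answer is the variational formula of Theorem 3(a). We do not claim a closed form for all such $h$.

**Sources of ideas.** Section 2 follows [5, §§4, 5, 7], including the two types of splitting and the upper bound for $R_J$. Here we adapt that argument to nonsmooth candidates. The series in Theorem 2 is of Takagi type. Midpoint inequalities for Takagi functions, in the opposite direction and with position-independent coefficients, are due to Boros [4], Tabor–Tabor [6] and Allaart [1]. Our dyadic induction is in the spirit of that work. See also [2] for Takagi functions in sharp dyadic estimates. The main new ingredients are the identities (3.5) and (4.2).

## 2. Reduction to a midpoint inequality

Given $a\le b$, we always write
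$$
m=\frac{a+b}2,\qquad d=\frac{b-a}2,\qquad DF(a,b)=F(m)-\frac{F(a)+F(b)}2 .
$$
For continuous concave $F$, Green's formula gives
$$
DF(a,b)=\frac12\int T_{a,b}\,d(-F'').\tag{2.1}
$$

**Lemma 6.** *Let $F,g$ be continuous on a compact interval, with $DF(a,b)\ge g(m)d^2$ for all $a\le b$. If $P''=2g$, then $F+P$ is concave.*

*Proof.* For $\varepsilon>0$, the function $F_\varepsilon=F+P-\varepsilon x^2$ satisfies $DF_\varepsilon(a,b)>0$ whenever $b-a>0$ is small enough. So $F_\varepsilon$ minus an affine function never has an interior local minimum. Hence $F_\varepsilon$ lies above its chords. Let $\varepsilon\to0$. ∎

**Lemma 7.** *Let $s=s_J$ and $\{a,b\}=\{s_{J^-},s_{J^+}\}$. Then*
$$
a+b\le2s,\qquad 8\Big(s^2-\frac{a^2+b^2}2\Big)\le s^2R_J\le8(s^2-ab).
$$

*Proof.* Write $\langle w\rangle_{J^\pm}=(1\pm u)\langle w\rangle_J$ and $\langle w^{-1}\rangle_{J^\pm}=(1\pm v)\langle w^{-1}\rangle_J$, where $|u|,|v|<1$. Then
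$$
R_J=4(u^2+v^2),\qquad s_{J^\pm}^2=s^2(1\pm u)(1\pm v).
$$
The arithmetic–geometric mean inequality gives $s_{J^\pm}\le s(1\pm\frac{u+v}2)$, and also
$$
ab=s^2\sqrt{(1-u^2)(1-v^2)}\le s^2\Big(1-\frac{R_J}8\Big)\le s^2(1+uv)=\frac{a^2+b^2}2 .\qquad∎
$$

Call $B\in C[1,L]$ a *supersolution* if $B(1)=0$ and
$$
DB(a,b)\ge8h(m)d^2\qquad(1\le a\le b\le L),\tag{N}
$$
$$
B'_-(s)\ge16s\,h(s)\qquad(1<s\le L).\tag{T}
$$
By (N), $B$ is concave, so the left derivative in (T) exists. By (T), $B$ is nondecreasing, hence nonnegative. Lemma 6 gives
$$
B'_-(t)\ge B'_-(\tau)+16\int_t^\tau h\qquad(1<t\le\tau\le L).\tag{2.2}
$$

**Proposition 8.** *Suppose that $h$ is nondecreasing or convex. Then $\mathbf B$ is the least supersolution, and $K_\Phi(Q)=\mathbf B(L)$.*

*Proof.* **Step 1: every supersolution $B$ majorizes $\mathbf B$.** We claim that for $1\le a\le b\le L$ and $m\le s\le L$,
$$
2B(s)-B(a)-B(b)\ge16h(s)(s^2-ab).\tag{2.3}
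$$

Suppose first that $b\le s$. By concavity and (T), the left side is at least $16s\,h(s)(2s-a-b)$. This suffices, since
$$s(2s-a-b)-(s^2-ab)=(s-a)(s-b)\ge0 .$$

Now suppose that $b>s$. Put $r=b-s$ and $a'=s-r\ge a$. By (N),
$$
2B(s)-B(a')-B(b)\ge16h(s)r^2=16h(s)(s^2-a'b).
$$
This is (2.3) if $a'=a$. If $a'>a$, then by concavity it is enough to show that $B'_-(a')\ge16b\,h(s)$. Our hypothesis on $h$ implies that either $h\ge h(s)$ on $[1,s]$, or $h(L)\ge h(s)$. In the first case, (2.2) and (T) give
$$B'_-(a')\ge B'_-(s)+16r\,h(s)\ge16b\,h(s).$$
In the second case, concavity, (N) and (T) give
$$
B'_-(a')\ge\frac{B(s)-B(a')}r\ge\frac{B(b)-B(s)}r+16r\,h(s)\ge B'_-(L)+16r\,h(s)\ge16b\,h(s).
$$
This proves (2.3).

By (2.3) and Lemma 7, every weight in the definition of $\mathbf B$ satisfies
$$
c_J\le|J|B(s_J)-|J^-|B(s_{J^-})-|J^+|B(s_{J^+}).
$$
Sum over finitely many generations, use $B\ge0$, and pass to the limit. This gives $\mathbf B\le B$.

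**Step 2: $\mathbf B$ is a supersolution.** For $h\equiv1$, the function $8(s-1)(4L-s-1)$ is a supersolution. By Step 1 and comparison with a constant, for general $h$ we have
$$
0\le\mathbf B(s)\le32L\|h\|_\infty(s-1).\tag{2.4}
$$
The class of weights defining $\mathbf B(s)$ is nonempty, since it contains a weight constant on each half of $I$.

Let $s\in[1,L]$ and $|u|,|v|<1$, and suppose that $s_\pm=s\sqrt{(1\pm u)(1\pm v)}$ lie in $[1,L]$. Choose weights on $I^\pm$ that nearly attain $\mathbf B(s_\pm)$. Multiplying a weight by a constant changes neither $s_J$ nor $R_J$, so we may arrange that $\langle w\rangle_{I^\pm}=s(1\pm u)$. Then $\langle w^{-1}\rangle_{I^\pm}=s(1\pm v)$, and the combined weight has $s_I=s$. Therefore
$$
\mathbf B(s)\ge\tfrac12\big(\mathbf B(s_-)+\mathbf B(s_+)\big)+4s^2h(s)(u^2+v^2).
$$
Taking $s=m$ and $u=v=d/m$ gives (N). Taking $u=-v=\sqrt{1-a^2/s^2}$ gives
$$
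\mathbf B(s)\ge\mathbf B(a)+8h(s)(s^2-a^2)\qquad(1\le a\le s).\tag{2.5}
$$

Being bounded and midpoint concave, $\mathbf B$ is continuous on $(1,L)$. It is continuous at $1$ by (2.4). At $L$, (2.5) gives $\mathbf B(L-)\le\mathbf B(L)$, and (N) gives the reverse inequality. Dividing (2.5) by $s-a$ and letting $a\uparrow s$ now gives (T).

**Step 3.** Since $\mathbf B$ is nondecreasing, $K_\Phi(Q)\le\mathbf B(L)$. Conversely, any weight in the definition of $\mathbf B(L)$ extends periodically to a weight with characteristic exactly $Q$. Hence $K_\Phi(Q)\ge\mathbf B(L)$. ∎

**Proof of Theorem 4.** Let $\beta(t)$ be the maximum in the statement, which is continuous in $t$, and put $B_0(s)=16\int_1^s\beta$. By (2.2) and (T), every supersolution has $B'_-\ge16\beta$, so it majorizes $B_0$.

It remains to check that $B_0$ is a supersolution. Taking $\tau=t$ gives (T). The function $\beta(t)+\int_1^th$ is nonincreasing, so $-B_0''\ge16h$ as measures. By (2.1) and Jensen's inequality,
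$$DB_0(a,b)\ge8\int T_{a,b}\,h\ge8h(m)d^2 .\qquad∎$$

## 3. The sharp constant

In Sections 3–5, $h\in\mathcal H$, $x=(L-s)/\ell$ and $H(x)=h(s)$. Let $\mathcal V$ be the set of $V\in C[0,1]$ such that $V(0)=V(1)=0$,
$$
DV(a,b)\ge H(m)d^2\qquad(0\le a\le b\le1),\tag{3.1}
$$
and the right derivative $V'(0)$ is finite.

Every $B\in C[1,L]$ with $B(1)=0$ can be written uniquely as
$$
B(s)=16L\,h(L)(s-1)+8\ell^2\big(V(x)+\lambda(1-x)\big),\qquad V(0)=V(1)=0 .
$$
Condition (N) is then equivalent to (3.1). When it holds, $B'_-$ is nonincreasing, while $s\,h(s)$ is nondecreasing. So (T) only needs to be checked at $s=L$, where it says $\lambda\ge V'(0)$. Proposition 8 therefore yields
$$
\mathbf B(s)=16L\,h(L)(s-1)+8\ell^2\min_{V\in\mathcal V}\big(V(x)+(1-x)V'(0)\big),\tag{3.2}
$$
$$
K_\Phi(Q)=16L\ell\,h(L)+8\ell^2\min_{V\in\mathcal V}V'(0).\tag{3.3}
$$

Let $\gamma=(L-c)/\ell$. Then $(s-c)h(s)=-\ell(x-\gamma)H(x)$, and reversing the variable changes the sign of third-order divided differences. Hence $(C_c)$ says that $(x-\gamma)H(x)$ has nonpositive third-order divided differences on $[0,1]$.

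**Proof of Theorem 1.** *Lower bound.* Let $V\in\mathcal V$. Applying (3.1) to $[0,2^{1-n}]$ gives
$$
2^nV(2^{-n})\ge2^{n-1}V(2^{1-n})+2^{-n}H(2^{-n}).
$$
Summing over $n\ge1$ and using $V(1)=0$, we get $V'(0)\ge\sum_{n\ge1}2^{-n}H(2^{-n})$. Thus
$$
K_\Phi(Q)\ge S(h)\qquad\text{for every }h\in\mathcal H.\tag{3.4}
$$

*Upper bound.* Define
$$
W(x)=x^2\sum_{n=1}^\infty2^{-n}H(2^{-n}x),\qquad V(x)=xW(1)-W(x).
$$
Then $V$ is continuous, vanishes at $0$ and $1$, and has $V'(0)=W(1)=\sum_{n\ge1}2^{-n}H(2^{-n})$. By (3.3), it remains to prove (3.1), which says
$$
E(a,b):=\tfrac12\big(W(a)+W(b)\big)-W(m)-H(m)d^2\ge0 .
$$

For $x\le1/2$ we have $W(2x)=2W(x)+2x^2H(x)$. Since $m^2-d^2=ab$, it follows that for $0\le a<b\le1/2$,
$$
E(2a,2b)-2E(a,b)=a^2H(a)-2ab\,H(m)+b^2H(b)-4d^2H(2m).
$$
If $a=0$, the right side vanishes. If $a>0$, then $a<m<b<2m$, and the divided difference of $F(x)=xH(x)$ at these nodes is
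$$
F[a,m,b,2m]=-\frac{F(a)}{2d^2b}+\frac{F(m)}{d^2m}-\frac{F(b)}{2d^2a}+\frac{F(2m)}{abm}.
$$
Comparing the last two formulas gives
$$
E(2a,2b)-2E(a,b)=-2ab\,d^2\,F[a,m,b,2m].\tag{3.5}
$$
The right side is nonnegative by $(C_L)$. Iterating, for all $0\le a<b\le1$ and all $n$,
$$
E(a,b)\ge2^nE(2^{-n}a,2^{-n}b).
$$
Since $H$ is bounded and $W(x)=O(x^2)$, the right side is $O(2^{-n})$. Hence $E(a,b)\ge0$. ∎

## 4. The Bellman function

**Proof of Theorem 2.** Define
$$
V_*(x)=\sum_{[a,b]\in\mathcal D([0,1])}d\,H(m)\,T_{a,b}(x).
$$
Generation $n$ contributes $O(4^{-n})$ uniformly, so $V_*$ is continuous. It vanishes at $0$ and $1$. In this section put
$$E(a,b)=DV_*(a,b)-H(m)d^2 .$$
On a dyadic interval $[a,b]$, every other tent in the series is either affine or zero at $a$, $m$ and $b$. Hence
$$
E(a,b)=0\qquad\text{if }[a,b]\in\mathcal D([0,1])\text{ or }a=b.\tag{4.1}
$$

If $V\in\mathcal V$, then $D(V-V_*)\ge0$ on every dyadic interval. By induction on the generation, $V\ge V_*$ at all dyadic rationals, and hence everywhere. So once we prove $E\ge0$, the function $V_*$ belongs to $\mathcal V$ and attains the minima in (3.2) and (3.3). The formula for $\mathbf B$ then follows from Theorem 1 and the substitution $s=L-\ell x$.

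*Proof that $E\ge0$.* The inequalities in $(C_c)$ are affine in $c$, so they hold for all $c\in[1,L]$. Thus $(x-\gamma)H(x)$ has nonpositive third-order divided differences for every $\gamma\in[0,1]$. We use only this property and the concavity of $H$. Both are invariant under $x\mapsto1-x$.

By continuity it suffices to treat $a,b\in2^{-n}\mathbb Z\cap[0,1]$. We use induction on $n$. The case $n=0$ is (4.1). Let $n\ge1$, $\delta=2^{-n}$ and $a<b$. Call the point $k\delta$ even or odd according to the parity of $k$. If $a$ and $b$ are both even, the induction hypothesis applies directly. For odd $y$, (4.1) gives
$$
V_*(y)=\tfrac12\big(V_*(y-\delta)+V_*(y+\delta)\big)+\delta^2H(y).
$$

*Both endpoints odd.* Applying this relation at $a$ and $b$, we obtain
$$
E(a,b)=\tfrac12\big(E(a-\delta,b+\delta)+E(a+\delta,b-\delta)\big)+\delta^2DH(a,b).
$$
This is nonnegative by the induction hypothesis and the concavity of $H$.

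*Exactly one endpoint odd.* By symmetry, assume that $a$ is even and $b$ is odd. If $b-a=\delta$, use (4.1). Otherwise put $e=\delta/2$, so that $d\ge3e$. Both $[m-e,m+e]$ and $[b-\delta,b+\delta]$ are dyadic intervals. Applying (4.1) to them gives
$$
E(a,b)=\tfrac12\big(E(a,b-\delta)+E(a,b+\delta)\big)+r,
$$
where
$$
r=\tfrac12(d-e)^2H(m-e)-(d^2-e^2)H(m)+\tfrac12(d+e)^2H(m+e)-2e^2H(b).
$$
For $F(x)=(x-a)H(x)$ we have
$$
F[m-e,m,m+e,b]=-\frac{F(m-e)}{2e^2(d+e)}+\frac{F(m)}{e^2d}-\frac{F(m+e)}{2e^2(d-e)}+\frac{F(b)}{d(d^2-e^2)} .
$$
At these four nodes, $x-a$ equals $d-e$, $d$, $d+e$ and $2d$. Therefore
$$
r=-e^2(d^2-e^2)\,F[m-e,m,m+e,b]\ge0 .\tag{4.2}
$$
Since $a$ and $b\pm\delta$ are even, the induction is complete.

*Differentiability.* Let $[a,b]$ be dyadic of length $\rho$, and let $\kappa$ be the slope of the chord of the concave function $V_*$ over it. Telescoping (4.1) along the dyadic intervals that shrink to $a$, or to $b$, gives
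$$
(V_*)'_+(a)=\kappa+\rho\sum_{n\ge1}2^{-n}H(a+2^{-n}\rho),\qquad
(V_*)'_-(b)=\kappa-\rho\sum_{n\ge1}2^{-n}H(b-2^{-n}\rho).
$$
So the jump of $V_*'$ at an interior point of $[a,b]$ is at most $2\rho\|H\|_\infty$. A point that is not a dyadic rational is interior to arbitrarily short dyadic intervals, so $V_*$ is differentiable there.

A dyadic rational $z\in(0,1)$ is the midpoint of a dyadic interval $[z-\rho,z+\rho]$. By (4.1), the chord slopes over its two halves differ by $2\rho H(z)$. Hence
$$
(V_*)'_-(z)-(V_*)'_+(z)=2\rho\sum_{n\ge1}2^{-n}DH(z-2^{-n}\rho,\ z+2^{-n}\rho).
$$
This is positive when $H$ is strictly concave. ∎

## 5. Arbitrary concave data

**Proof of Theorem 3(a).** Let $V_0''=-2H$ and $V_0(0)=V_0(1)=0$, so that $V_0'(0)=2\int_0^1(1-x)H(x)\,dx$. By Lemma 6, every $V\in\mathcal V$ has the form
$$
V(x)=V_0(x)+\int G(x,y)\,d\mu(y),\qquad G(x,y)=\min(x,y)\big(1-\max(x,y)\big),
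$$
for a positive measure $\mu$ on $(0,1)$. By monotone convergence,
$$V'(0)=V_0'(0)+\int(1-y)\,d\mu .$$
Conversely, every positive $\mu$ with $\int(1-y)\,d\mu<\infty$ defines in this way a continuous $V$ that vanishes at $0$ and $1$.

Applying (2.1) to $V_0$ and to $H$, we find
$$
\begin{aligned}
H(m)d^2-DV_0(a,b)&=\int_0^d(d-t)\,2DH(m-t,m+t)\,dt\\
&=\int_0^d(d-t)\int(t-|y-m|)_+\,d\nu(y)\,dt=\frac16\int T_{a,b}^3\,d\nu .
\end{aligned}
$$
Also $D(V-V_0)(a,b)=\frac12\int T_{a,b}\,d\mu$. So (3.1) is equivalent to (1.2), and (3.3) becomes $K_\Phi(Q)=A(h)+8\ell^2M$.

To compare $M$ with $M_N$, let $\phi_k(y)=(1-|Ny-k|)_+$ for $1\le k<N$. Given a feasible $\mu$ of finite cost, place the mass $\int\phi_k\,d\mu$ at $k/N$. This preserves $\int T_{a,b}\,d\mu$ whenever $a,b,m\in N^{-1}\mathbb Z$. It does not increase the cost, because $\sum_k(1-k/N)\phi_k(y)\le1-y$. Hence $M_N\le M$.

Conversely, let $\mu_N$ be feasible for $M_N$, and let $T=T_{a,b}$ be any tent. If $b-a\le4/N$, put $\widetilde T=0$. Otherwise, move $a$ and $b$ inward by at most $2/N$ so that both endpoints and their midpoint lie on the grid, and let $\widetilde T$ be the resulting tent. In both cases $0\le T-\widetilde T\le2/N$. Therefore
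$$
\tfrac13\big(T^3-\widetilde T^3\big)\le\tfrac2N\,T^2\le\tfrac2N\,T\,T_{0,1}.
$$
It follows that $\mu_N+\frac2NT_{0,1}\nu$ satisfies (1.2). Consequently
$$
M-M_N\le\frac2N\int T_{0,1}\,d\nu=\frac2N\big(2H(\tfrac12)-H(0)-H(1)\big)\le\frac{2h(L)}N .\qquad∎
$$

**Proof of Theorem 3(b)–(d).** The bound $S(h)\le K_\Phi(Q)$ is (3.4).

*The upper bound.* Since $T_{a,b}\le T_{0,1}$, the measure $\mu=\frac13T_{0,1}^2\,\nu$ satisfies (1.2). So $K_\Phi(Q)\le U(h)$ follows from the identity
$$
2\int_0^1(1-x)H\,dx+\frac13\int(1-y)\,T_{0,1}(y)^2\,d\nu(y)=\frac43\int_0^{1/2}H\,dx+\frac13H\big(\tfrac12\big).\tag{5.1}
$$
To prove it, write $H$ as an affine function plus $\int G(\cdot,y)\,d\nu(y)$. The function $G(x,y)+(x-y)_+$ is affine in $x$. By linearity and Fubini's theorem, it is therefore enough to check two cases. For affine $H$, both sides of (5.1) equal $H(1/3)$. For $H(x)=-(x-y)_+$, both sides equal $-\frac13(1-y)(1-2y)_+$.

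*Equality cases.* If $h$ is affine, then $\nu=0$ and $K_\Phi(Q)=U(h)=S(h)$.

Next let $h_\sigma(s)=\min(s,\sigma)-1$, where $\sigma=L-\ell y$ and $0<y<1$. Then
$$H(x)=\ell\big(1-y-(x-y)_+\big),\qquad \nu=\ell\,\delta_y .$$
Put $r=\min(y,1-y)$. For all $z\in[0,1]$ we have $T_{y-r,y+r}(z)\le\frac r{1-y}(1-z)$. So the constraint (1.2) for $[y-r,y+r]$ forces
$$\int(1-z)\,d\mu(z)\ge\tfrac13\ell(1-y)r^2 .$$
This is exactly the cost of $\frac13T_{0,1}^2\nu$. Hence $K_\Phi(Q)=U(h_\sigma)$.

By piecewise linear interpolation, every $h\in\mathcal H$ is a uniform limit of nonnegative combinations of $1$ and the functions $h_\sigma$, $1<\sigma\le L$. A continuous linear majorant of $K_\Phi(Q)$ is at least $U$ on each of these functions, and hence on all of $\mathcal H$. This proves (c).

*Comparison of $U$ and $S$.* By the same approximation, it suffices to consider $h_\sigma$ with $0<y<1$. If $y\ge1/2$, then $H$ is constant on $[0,1/2]$, and $U(h_\sigma)=S(h_\sigma)$. Otherwise choose $q=2^{-n}$, $n\ge1$, with $q/2\le y\le q$. Then
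$$
\frac{U(h_\sigma)-S(h_\sigma)}{8\ell^3}=\sum_{k=1}^n2^{-k}(2^{-k}-y)-\frac{(1-y)(1-2y)}3=\frac{(q-y)(2y-q)}3\le\frac{q^2}{24}\le\frac1{96}.
$$
In this case $H\ge\ell/2$ on $[0,1/2]$. Since $L\ge\ell$, we get $S(h_\sigma)\ge12\ell^3$. Thus $U-S\le S/144$, which completes (b).

For $y=1/3$, the same computation gives $K_\Phi(Q)=U(h_\sigma)>S(h_\sigma)$. This proves (d). ∎

## 6. The lower constant

**Proof of Theorem 5.** Put
$$g(y)=\min_{y\le t\le Q}\frac{\Phi(t)}t,\qquad \Gamma(t)=8\int_1^tg .$$
The function $g$ is continuous, nonnegative and nondecreasing, so $\Gamma$ is convex.

Let $[w]_{A_2^d}=Q$ and write $t_J=s_J^2$. By convexity and Lemma 7,
$$
\Gamma(t_J)-\frac{\Gamma(t_{J^-})+\Gamma(t_{J^+})}2\le8g(t_J)\Big(t_J-\frac{t_{J^-}+t_{J^+}}2\Big)\le g(t_J)\,t_JR_J\le\Phi(t_J)R_J .
$$
Multiply by $|J|$ and sum over the first $n$ generations of $\mathcal D(I)$. By Lebesgue differentiation, $t_J\to1$ as $J$ shrinks to almost any point. So the remainder of the telescoping sum tends to $0$ by bounded convergence, and
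$$\Gamma(t_I)\le\frac1{|I|}\sum_{J\in\mathcal D(I)}c_J .$$
Taking the supremum over $I$ gives $\|c\|_{\mathcal C}\ge\Gamma(Q)$.

For the reverse inequality, take any chain $Q=t_0>t_1>\dots>t_n=1$. On a dyadic interval $I$, let $\varepsilon_k$ be the function equal to $\pm1$ on $J^\pm$ for each $J$ of generation $k$. Define
$$
w=\prod_{k=0}^{n-1}(1+u_k\varepsilon_k),\qquad u_k=\sqrt{1-t_{k+1}/t_k},
$$
and extend $w$ periodically. Since
$$w^{-1}=\prod_{k=0}^{n-1}\frac{1-u_k\varepsilon_k}{1-u_k^2},$$
each $J$ of generation $k<n$ has $s_J^2=t_k$ and $R_J=8u_k^2$. At all other scales $R_J=0$. Thus $[w]_{A_2^d}=Q$ and
$$
\|c\|_{\mathcal C}=8\sum_{k=0}^{n-1}\frac{\Phi(t_k)}{t_k}\,(t_k-t_{k+1}).
$$

Now take a uniform partition $Q=y_0>\dots>y_N=1$. Form the chain from $y_N$ and those $y_j$ for which $\Phi(y_j)/y_j=\min_{i\le j}\Phi(y_i)/y_i$. The resulting norm is
$$
8\sum_{j=0}^{N-1}(y_j-y_{j+1})\min_{i\le j}\frac{\Phi(y_i)}{y_i}.
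$$
By uniform continuity, this tends to $\Gamma(Q)$ as $N\to\infty$. ∎

## References

[1] P. C. Allaart, *An inequality for sums of binary digits, with application to Takagi functions*, J. Math. Anal. Appl. 381 (2011), 689–694.

[2] N. Alpay and P. Ivanisvili, *Sharp lower bounds for dyadic square functions of indicator functions of sets*, arXiv:2502.16045.

[3] O. Beznosova, *Linear bound for the dyadic paraproduct on weighted Lebesgue space $L_2(w)$*, J. Funct. Anal. 255 (2008), 994–1007.

[4] Z. Boros, *An inequality for the Takagi function*, Math. Inequal. Appl. 11 (2008), 757–765.

[5] L. Slavin, *Best constants for a family of Carleson sequences*, Adv. Math. 289 (2016), 685–724. Section and theorem numbers refer to arXiv:1501.00093.

[6] Ja. Tabor and Jó. Tabor, *Takagi functions and approximate midconvexity*, J. Math. Anal. Appl. 356 (2009), 729–737.
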